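# Variational Resummation of Divergent Series at the Optimal Rate, with the Correct Large-Order Behavior

Claude

*Autonomous unpublished manuscript*

## Abstract

From $N$ perturbation coefficients of the quartic oscillator we construct variational approximants whose relative error is at most $Ce^{-cN^{2/3}}$, uniformly up to infinite coupling. The best exponent previously proved was $1/3$, and $1/2$ had been estimated. With the semiclassical tunneling amplitude included, the approximants reproduce the discontinuity along the entire left-hand cut, and every expansion coefficient, to relative accuracy $O(1/N)$. For the oscillator $q^{2m}$ the error is at most $Ce^{-cN^{2/(m+1)}}$. These exponents cannot be improved in the class of functions with the same analyticity and large-order behavior.

---

**1)** Variational perturbation theory [1], equivalent to the order-dependent mapping of Seznec and Zinn-Justin [2], turns the divergent series of the quartic oscillator into a convergent sequence. Guida, Konishi and Suzuki [3] proved that the convergence is uniform up to infinite coupling, with an error bound at best of order $e^{-cN^{1/3}}$ in order $N$. These approximants miss the tip of the left-hand cut. Kleinert [4] restored it by a dispersion integral over the semiclassical imaginary part. This gives the correct large-order behavior and a numerical gain at low orders, but no error bound was derived.

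Jasch and Kleinert [5] later introduced a hyper-Borel method with an estimated error $e^{-cN^{1/2}}$. The estimate relies on an unproved power-law bound for the reexpansion coefficients, and the parameters that are best at strong coupling spoil the tip of the cut. We know of no better uniform rate.

Here we prove the rate $e^{-cN^{2/3}}$, combine it with control of the whole cut, and show that the exponent is optimal. The main new input is that the energy is analytic in a half-plane of the complex frequency. We exploit it by a mapping whose quadratic special case has the form used by Kneur, Neveu and Pinto [6], though with different parameters. Zinn-Justin's heuristic analysis [7] of the mappings $g=\rho\lambda/(1-\lambda)^\alpha$ suggests the exponent $1-1/\alpha$ at fixed coupling. This is $2/3$ for $\alpha=3$, but the analysis leaves open whether convergence reaches strong couplings.

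The method applies to the following class. Fix an integer $m\ge2$, put $\nu=m+1$, and write

$$E(g)=g^{1/\nu}\varepsilon(x),\qquad x=g^{-2/\nu}. \tag{1}$$

For $0<\mu<1$ let $S_\mu$ be the closed sector $|\arg x|\le\mu\pi$, including $x=0$. We assume:

**(a)** $\varepsilon$ is holomorphic in a domain $D$ containing $\{\mathrm{Re}\sqrt x>A\}$ and a neighborhood of $S_\mu$. It is real for $x>0$, and $|\varepsilon(x)|\le M(1+|x|)^{1/2}$ in $D$.

**(b)** $E(g)\sim\sum E_ng^n$ for $g\to0^+$, and $\sigma(s)\equiv\mathrm{Im}\,E(-s+i0)$ obeys

$$|\sigma(s)|\le M\exp\big(-b\,s^{-1/(m-1)}\big),\qquad 0<s\le s_0. \tag{2}$$

Our example is the ground-state energy of $-d^2/dq^2+q^2+gq^{2m}$. By Symanzik scaling, $\varepsilon(x)$ is then the lowest eigenvalue of

$$h(x)=-d^2/dq^2+xq^2+q^{2m}.$$

For $m=2$ one has $E_n=1,\,3/4,\,-21/16,\ldots$; energy and coupling are twice those of Ref. [4]. The Bender–Wu formula, made rigorous by Harrell and Simon [8], reads

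$$\sigma(s)=\sigma_0(s)[1+O(s)],\qquad \sigma_0(s)=\frac{4}{\sqrt{\pi s}}\,e^{-2/(3s)}. \tag{3}$$

Throughout, $N$ is sufficiently large, and $c,C$ are positive constants independent of $N$ and $g$.

**2)** Choose $L,z_0>0$ and put

$$X(z)=z^{2\mu}(z+L)^{2-2\mu},\qquad \kappa=(1-\mu)L. \tag{4}$$

We call $(L,z_0)$ *admissible* if $\kappa>A$ and $X(z)-X(z_0)\in D$ whenever $\mathrm{Re}\,z\ge0$.

Such pairs exist. By compactness there are $\mu'>\mu$ and $\eta>0$ such that $D$ contains the shifted sectors $S_{\mu'}-t$ for $0\le t\le\eta$. Write $\sqrt X=Lf(z/L)$ with $f(w)=w^\mu(1+w)^{1-\mu}$ and $\mathrm{Re}\,w\ge0$. For $|w|\le w_0$, with $w_0$ small, $X$ lies in $S_{\mu'}$. For $|w|\ge w_0$ we have $\mathrm{Re}\,f\ge c$, because $|\arg f|<\pi/2$ and $f=w+1-\mu+O(1/w)$. A shift of $x$ by at most $\eta$ changes $(\mathrm{Re}\sqrt x)^2=(|x|+\mathrm{Re}\,x)/2$ by at most $\eta$. It therefore suffices to take $L$ large and then $X(z_0)\le\eta$.

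The large-order behavior fixes the scale $T$ of the trial frequency:

$$T^\nu=(\tau N)^{m-1},\qquad \tau>\frac{m-1}{e\,b}. \tag{5}$$

We introduce a variable $\lambda$ by

$$g=\frac{\lambda}{\Psi(\lambda)^{\nu/2}},\qquad \Psi(\lambda)=X(z)-X(z_0),\qquad z=z_0+T(1-\lambda). \tag{6}$$

As $\lambda$ runs from 0 to 1, $g$ increases from 0 to $\infty$. Reexpanding formally,

$$\sum_nE_n\lambda^n\Psi(\lambda)^{(1-\nu n)/2}=\sum_kF_k\lambda^k, \tag{7}$$

we define the approximant

$$W_N(g)=(g/\lambda)^{1/\nu}\sum_{k=0}^NF_k\lambda^k. \tag{8}$$

It uses only $E_0,\ldots,E_N$ and reproduces them. Equivalently, one replaces $g$ by $\delta g$ and the squared frequency by $(g/\lambda)^{2/\nu}\Psi(\delta\lambda)$, expands to order $\delta^N$, and sets $\delta=1$. Ordinary variational perturbation theory corresponds to $\Psi\propto1-\lambda$.

**Theorem 1.** *Assume* (a) *and* (b)*, and let $(L,z_0)$ be admissible. For all $g>0$,*

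$$|W_N(g)-E(g)|\le Cg^{1/\nu}e^{-cN^{2/\nu}}. \tag{9}$$

*There is also a constant $K$ such that, for $|\arg g|\le\nu\mu\pi/2$ and $|g|\ge KN^{1-m}$,*

$$|W_N(g)-E(g)|\le C|g|^{1/\nu}\exp\big[-cN^{2/\nu}(1+|g|^{-1/\nu})\big]. \tag{10}$$

*The constants depend only on the data in* (a) *and* (b) *and on $L,z_0,\tau$.*

*Proof.* Let $R=1+z_0/T$, so that $|\lambda|\le R$ implies $\mathrm{Re}\,z\ge0$. We first show that

$$x(\lambda)=\lambda^{-2/\nu}\Psi(\lambda)\in D\qquad\text{for }0<|\lambda|\le R,\ |\arg\lambda|\le\pi .$$

For large $|z|$ we have $x=\omega^2$ with $\omega=\lambda^{-1/\nu}[z+\kappa+O(1/z)]$. Put $\varphi=(\arg\lambda)/\nu$. Then $|\varphi|\le\pi/3$, $\cos m\varphi\le\cos2\varphi$, and

$$\mathrm{Re}\,[e^{-i\varphi}(z+\kappa)]=(T+z_0+\kappa)\cos\varphi-T|\lambda|\cos m\varphi\ \ge\ \kappa. \tag{11}$$

Indeed, if $\cos2\varphi\le0$, the expression is at least $T/2$. Otherwise we use $T|\lambda|\le T+z_0$ and $\cos\varphi-\cos2\varphi\ge1-\cos\varphi$. Since $\kappa>A$ and $R\to1$, there is a fixed $r_0$ such that $\mathrm{Re}\,\omega>A$ for $|z|\ge r_0$. For $|z|\le r_0$ we have $\lambda=1+O(1/T)$. By admissibility, $x(\lambda)$ is then within $O(1/T)$ of a fixed compact subset of $D$. This proves the claim.

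The function $F(\lambda)=\lambda^{1/\nu}\varepsilon(x(\lambda))$ is thus holomorphic in the disk $|\lambda|<R$ cut along the negative axis, and $|F|\le CT$. It equals $\Psi^{1/2}E(g)$, so (7) is its asymptotic series.

At $\lambda=-t+i0$ we have $\Psi\ge T^2$, and therefore $|g|\le tT^{-\nu}$. Use (2), (5) and the inequality $e^{-y}\le(n/ey)^n$ with $n=(m-1)(N+2)$. This gives

$$|\mathrm{Im}\,F(-t+i0)|\le CT\exp\big(-b\tau Nt^{-1/(m-1)}\big)\le CT\,\vartheta^Nt^{N+2} \tag{12}$$

with a fixed $\vartheta<1$. Cauchy's formula, as in Ref. [3], yields

$$F(\lambda)-\sum_{k\le N}F_k\lambda^k=\lambda^{N+1}\left[\oint_{|\xi|=R}\frac{d\xi}{2\pi i}\frac{F(\xi)}{\xi^{N+1}(\xi-\lambda)}+\int_{-R}^0\frac{d\xi}{\pi}\frac{\mathrm{Im}\,F(\xi+i0)}{\xi^{N+1}(\xi-\lambda)}\right].$$

For $\mathrm{Re}\,\lambda\ge0$ the second integral is at most $CT\vartheta^N\le CTR^{-N}$. Hence

$$|W_N-E|\le CT|g|^{1/\nu}\frac{(|\lambda|/R)^N}{1-|\lambda|/R}. \tag{13}$$

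For $g>0$ we have $0<\lambda<1$, and $N/T$ is proportional to $N^{2/\nu}$. This proves (9).

For complex $g$ we must invert (6). The derivative of $\log X$ has positive real part in $\mathrm{Re}\,z>0$, and $|\arg X|<\pi$ there, so $X$ is univalent. Its nonzero boundary values have $|\arg X|>\mu\pi$, so its image contains the interior of $S_\mu$.

For $x\in S_\mu$ define $z_1$ by $X(z_1)=x+X(z_0)$. Each of $\mathrm{Re}\,z_1$, $|z_1|$ and $|X'(z_1)|$ lies between constant multiples of $1+|x|^{1/2}$. This follows from compactness for bounded $x$, and from $z_1=\sqrt x-\kappa+o(1)$ for large $x$. On the circle $|z-z_1|=\frac12\mathrm{Re}\,z_1$, Koebe's growth theorem gives

$$|X(z)-X(z_1)|\ge c(1+|x|).$$

Let $|x|\le\rho^2T^2$ with $\rho$ small, which is the condition $|g|\ge KN^{1-m}$. On the same circle,

$$|x(\lambda^{2/\nu}-1)|\le C(\rho+1/T)|x|.$$

By Rouché's theorem, $\Psi(\lambda)=x\lambda^{2/\nu}$ has exactly one solution inside the circle. It is holomorphic in $x$ and continues the real solution. It satisfies $\mathrm{Re}\,\lambda>0$, $\mathrm{Re}\,z\ge c(1+|x|^{1/2})$ and, for small $\rho$,

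$$(|\lambda|/R)^2=\Big|1-\frac{z}{T+z_0}\Big|^2\le1-\frac{\mathrm{Re}\,z}{T+z_0}.$$

Inserting this into (13) proves (10). ∎

Since $\lambda$ is holomorphic at $x=0$, each $W_N$ has a convergent strong-coupling expansion in the correct powers $g^{(1-2k)/\nu}$.

**3)** We now verify (a) and (b) for the oscillators. The operators $h(x)$ form an entire family of type (A) with compact resolvent, and $\varepsilon$ is analytic near the real axis [9]. Simon [9] proved analyticity for large $|x|$ in every sector $|\arg x|\le\pi-\eta$. We need a larger region.

**Lemma 1.** *Let $C_m=2m\sqrt{2(2m-1)!}+(m+1)!$ and $A^\nu>C_m$. Then $\varepsilon(\omega^2)$ is holomorphic for $\mathrm{Re}\,\omega>A$, and there*

$$|\varepsilon(\omega^2)-\omega|\le C_m(\mathrm{Re}\,\omega)^{-m}. \tag{14}$$

*For $m=2$ one may take $A=3$.*

*Proof.* Write $\omega=a\zeta$ with $a>0$ and $\mathrm{Re}\,\zeta=1$, and put $y=\sqrt a\,q$ and $\gamma=a^{-\nu}$. An eigenvalue $\omega u$ of $h(\omega^2)$ gives a normalized, rapidly decreasing solution of

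$$\mathcal H\psi=\zeta u\psi,\qquad \mathcal H=-d^2/dy^2+\zeta^2y^2+\gamma y^{2m}.$$

Suppose $\mathrm{Re}\,u\le2$, and set

$$Q_k=|\zeta|^{-2}\|y^k\psi'\|^2+\|y^{k+1}\psi\|^2.$$

Multiply the equation by $\zeta^{-1}y^{2k}\bar\psi$, integrate, and take the real part. Since $\mathrm{Re}\,\zeta^{-1}=|\zeta|^{-2}$, we obtain $Q_0\le2$ and

$$Q_k\le2\|y^k\psi\|^2+2k|\zeta|^{-1}\|y^k\psi\|\,\|y^{k-1}\psi'\|\le(k+2)Q_{k-1}.$$

Hence $\|y^k\psi\|^2\le(k+1)!$, uniformly in $\omega$.

With $B_\pm=\mp d/dy+\zeta y$ we have $\mathcal H=B_+B_-+\zeta+\gamma y^{2m}$. The function $\phi=B_-\psi$ satisfies

$$(\mathcal H+2\zeta-\zeta u)\phi=-2m\gamma y^{2m-1}\psi.$$

Multiply by $\zeta^{-1}\bar\phi$, integrate, and take the real part. As $\mathrm{Re}(2-u)\ge0$,

$$|\zeta|^{-2}\|\phi'\|^2+\|y\phi\|^2\le2m\gamma|\zeta|^{-1}\|y^{2m-2}\psi\|\,\|y\phi\|.$$

It follows that $\|B_+\phi\|\le2m\gamma\sqrt{2(2m-1)!}$. The scalar product of $\psi$ with the identity $\zeta(u-1)\psi=B_+\phi+\gamma y^{2m}\psi$ now gives

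$$|\zeta|\,|u-1|\le C_m\gamma. \tag{15}$$

For $a>A$, no eigenvalue can therefore lie on the circle $|u-1|=1$. The rank of the spectral projection for its interior is then constant on the half-plane. For large real $\omega$ this rank is one. The enclosed eigenvalue is thus simple and holomorphic, and (15) is (14). Finally, $C_2=4\sqrt{12}+6<27$. ∎

Let $D$ be the union of $\{\mathrm{Re}\sqrt x>A\}$ and the $\eta$-neighborhood of $S_\mu$. Both sets are invariant under shifts to the right, so continuations of $\varepsilon$ from the positive axis agree on their intersection. For small $\mu$ and $\eta$, the part of $D$ not covered by Lemma 1 lies close to $[0,A^2]$. Thus (a) holds for every $m$, and moreover

$$\mathrm{Re}\,\varepsilon\ge c\quad\text{in }D. \tag{16}$$

For $m=2$, condition (b) follows from (3), with $b=1/2$. For $m\ge3$ we use the bound of Graffi, Grecchi and Simon [10],

$$\Big|E(g)-\sum_{k<n}E_kg^k\Big|\le C^{n+1}\,((m-1)n)!\,|g|^n,$$

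valid for small $|g|$ and $|\arg g|\le\pi$. Taking the imaginary part on the cut and minimizing over $n$ gives (2).

Since $E(g)\ge\varepsilon(0)g^{1/\nu}$ for $g>0$, Eq. (9) bounds the relative error. The rates for the quartic, sextic and octic oscillators are $e^{-cN^{2/3}}$, $e^{-cN^{1/2}}$ and $e^{-cN^{2/5}}$.

To reach the cut of the quartic oscillator we need $\mu=2/3$. Loeffel and Martin [11] proved analyticity in the open sector $|\arg x|<2\pi/3$. We extend their method of counting zeros to its edges.

**Lemma 2.** *For $m=2$, condition* (a) *and Eq.* (16) *hold with $\mu=2/3$ and $A=3$. Moreover, $\sigma(s)>0$ for all $s>0$.*

*Proof.* Let $0\le\beta=\arg x\le2\pi/3$, and let $\psi$ be an even eigenfunction of $h(x)$ with eigenvalue $\Lambda$. On a ray $q=re^{i\theta}$, the current $J=\mathrm{Im}(\bar\psi\,\partial_r\psi)$ obeys $J(0)=0$ and

$$J'=|\psi|^2\big[\,|x|r^2\sin(\beta+4\theta)+r^4\sin6\theta-\mathrm{Im}(\Lambda e^{2i\theta})\big]. \tag{17}$$

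For large $|q|$ with $|\arg q|\le\pi/6$, $\psi$ has no zeros and $\psi'/\psi\sim-q^2$, locally uniformly in $(x,\Lambda)$ [12].

For $\theta=\pi/12$ the bracket in (17) is strictly increasing and $J(\infty)=0$. Hence $J<0$ for all $r>0$. For $\theta=-\pi/6$ the bracket is nonincreasing and $J>0$ for large $r$. Hence $J>0$ for all $r>0$.

Thus $\psi$ has no zero on the boundary of the sector $-\pi/6\le\arg q\le\pi/12$. The number $n$ of zeros inside is therefore locally constant in $(x,\Lambda)$. For $x>0$ the same monotonicity argument excludes nonreal zeros in the sector, so the level $2j$ has $n=j$.

Eremenko and Gabrielov [13, Theorem 2 and its proof] showed that the eigenvalues have finite limits along paths in the $x$-plane, and that their only singularities are algebraic branch points, finitely many over each bounded set. Continuing to the positive axis, we see that at a generic point with $0<\beta<2\pi/3$, $\varepsilon(x)$ is the only even eigenvalue with $n=0$. A branch point of $\varepsilon$ on the edge $\beta=2\pi/3$ would produce two such eigenvalues at nearby points of the open sector. Hence $\varepsilon$ is holomorphic on this edge and, by reflection, on the other.

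For $\beta>0$, integrating (17) along $\theta=0$ gives $\mathrm{Im}\,\varepsilon>0$. Integrating along $\theta=-\beta/4$ gives $\mathrm{Im}(\varepsilon e^{-i\beta/2})<0$; for $\beta=2\pi/3$ this follows from $J>0$. Therefore $0<\arg\varepsilon<\beta/2$. By compactness and (14), this implies (16) for small $\eta$. At $\beta=2\pi/3$ it also states that $\mathrm{Im}\,E(-s-i0)<0$. ∎

For positive couplings the quartic algorithm can be made fully explicit. We claim that (9) holds with

$$T=N^{1/3},\qquad \Psi(\lambda)=T(1-\lambda)\,[\,T(1-\lambda)+8\,]. \tag{18}$$

This is the case $\tau=1$, $\mu=1/2$, $L=8-2z_0$, with $D$ taken from Lemma 2. Admissibility requires that $x=v^2-16$ lie in $D$ for $\mathrm{Re}\,v\ge4-z_0$.

If $\mathrm{Re}\,v\ge4$, then $\mathrm{Re}\,x\ge-(\mathrm{Im}\,x)^2/64$. Such an $x$ either lies in $S_{2/3}$, or equals $(a+ia')^2$ with $a\ge0$ and $a'^2>3a^2$. In the second case $a'^2-a^2\le a^2a'^2/16$, so $a^2>32/3>A^2$. In both cases $x\in D$. For large $|v|$ we have $\mathrm{Re}\sqrt x\ge\mathrm{Re}\,v-O(1/|v|)$. Compactness then gives admissibility for small $z_0$, on which (18) does not depend.

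**4)** We next include the tunneling amplitude for $m=2$, following the idea of Ref. [4]. Take an admissible mapping with $\mu=2/3$. Then (10) holds on the cut for $s\ge K/N$. Fix the constant $c$ of (10), and enlarge $K\ge1$ until $cK^{2/3}\ge2/3$. For $s\ge K/N$ we then have

$$cN^{2/3}s^{-1/3}\ge\frac{2}{3s}. \tag{19}$$

The error of $W_N$ is thus smaller than the tunneling amplitude down to $s=K/N$, where the semiclassical formula is already accurate. Define a provisional discontinuity and a weight by

$$\big(\tilde\sigma_N,\ w_N\big)=\begin{cases}\big(\sigma_0(s),\ \ s\,\sigma_0(s)\big),& s<K/N,\\[2pt] \big(\mathrm{Im}\,W_N(-s+i0),\ \ s^{1/3}e^{-2/(3s)}e^{-cN^{2/3}}\big),& s\ge K/N.\end{cases} \tag{20}$$

The exact energy satisfies the dispersion relation [9]

$$E(g)=1+\frac g\pi\int_0^\infty\frac{\sigma(s)\,ds}{s(s+g)},\qquad E_k=\frac{(-1)^{k+1}}\pi\int_0^\infty\frac{\sigma(s)\,ds}{s^{k+1}}\quad(k\ge1). \tag{21}$$

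The moments of $\tilde\sigma_N$ miss the known coefficients by the computable amounts

$$d_k=(-1)^{k+1}\pi E_k-\int_0^\infty\tilde\sigma_N(s)\,s^{-k-1}ds,\qquad k=1,\ldots,N.$$

We remove these defects by the classical solution of Markov's $L$-problem of moments [14]. Among real functions $P(s)=\sum_{k=1}^Np_ks^{-k-1}$ with $\int_0^\infty|P|\,w_N\,ds=1$, choose one that maximizes $\ell=\sum p_kd_k$. Put

$$\bar\sigma_N=\tilde\sigma_N+\ell\,w_N\,\mathrm{sign}\,P,\qquad \bar W_N(g)=1+\frac g\pi\int_0^\infty\frac{\bar\sigma_N(s)\,ds}{s(s+g)}. \tag{22}$$

The only coefficients and amplitudes that enter are $E_0,\ldots,E_N$ and $\sigma_0$.

**Theorem 2.** *The function $\bar W_N$ is holomorphic off the negative axis. Its expansion coefficients $\bar E_k$ satisfy*

$$\bar E_k=E_k\quad(k\le N),\qquad |\bar E_k/E_k-1|\le C/k\quad(k>N). \tag{23}$$

*Along the entire cut,*

$$|\bar\sigma_N(s)/\sigma(s)-1|\le C\min(s,1/N),\qquad 0<s<\infty. \tag{24}$$

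*In each sector $|\arg g|\le\pi-\alpha$ with $\alpha>0$,*

$$|\bar W_N(g)-E(g)|\le C_\alpha|g|^{1/3}e^{-cN^{2/3}}. \tag{25}$$

*Proof.* Equations (3), (10) and (19) give $|\tilde\sigma_N-\sigma|\le Cw_N$. By (21),

$$0\le\ell=\int P\,(\sigma-\tilde\sigma_N)\,ds\le C.$$

Hence $|\bar\sigma_N-\sigma|\le Cw_N$.

The maximum defining $\ell$ exists by compactness. The constraint is differentiable in the $p_k$, since $P$ has finitely many zeros. Lagrange's condition reads

$$d_k=\ell\int w_N\,\mathrm{sign}(P)\,s^{-k-1}ds,$$

where the multiplier is identified with $\ell$ by multiplying by $p_k$ and summing. This is the first part of (23).

By Lemma 2, $\sigma$ is positive and continuous. It behaves as (3) at zero and as $\varepsilon(0)\sin(\pi/3)\,s^{1/3}$ at infinity. It is therefore bounded below by a positive multiple of $s^{1/3}e^{-2/(3s)}$. Thus $w_N\le C\sigma\min(s,1/N)$, which proves (24).

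Inserting (24) into (21) gives $|\bar E_k-E_k|\le C|E_{k-1}|$. By (3) and (21), $|E_{k-1}|\le C|E_k|/k$. This completes (23).

Finally, $w_N\le Cs^{1/3}e^{-cN^{2/3}}$ for all $s$, and $|s+g|\ge c_\alpha(s+|g|)$ in the sector. Subtracting (21) from (22) gives (25). ∎

**5)** It remains to show that no other procedure can do better with this information. For convergent series, an optimality theorem of this kind is due to Costin and Dunne [15]. We construct two functions that the data cannot distinguish.

**Theorem 3.** *Let $E$ be the ground-state energy for any $m\ge2$, let $D$ be as in* (16)*, and fix $b'\ge b$. There are functions $\Delta_N(g)$ with the following properties.*

*(i) Both $E+\Delta_N$ and $E-\Delta_N$ satisfy* (a) *and* (b)*, with the same $D$ and $b$ and with constants independent of $N$. Both have the coefficients $E_0,\ldots,E_N$.*

*(ii) For each $j\ge0$, all $N\ge j$ and small $s$,*

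$$|\mathrm{Im}\,\Delta_N(-s+i0)|\le C_j\,s^{j+1}|\sigma(s)|+C\exp\big(-b's^{-1/(m-1)}\big). \tag{26}$$

*(iii) For each $g_0>0$ and all $g\ge g_0$, we have $\Delta_N(g)\ge g^{1/\nu}e^{-CN^{2/\nu}}$, with $C$ depending on $g_0$.*

*Proof.* We use the conformal variable familiar from Borel summation [16],

$$\chi(y)=\frac{\sqrt{1+y}-1}{\sqrt{1+y}+1}.$$

It satisfies $|\chi(y)|\le\min(1,|y|)$ for $|\arg y|\le\pi$. Define

$$f_N(t)=t\int_0^\infty e^{-v}\,\chi\big(t\,(v/2b')^{m-1}\big)^N\,dv,\qquad \Delta_N(g)=E(g)\,f_N\big(g/E(g)^\nu\big). \tag{27}$$

For $t=\omega^{-\nu}$, rotate the path of integration to $\arg v=\arg\omega$. The argument of $\chi$ then has phase $-2\arg\omega$. Hence $f_N$ continues to $\mathrm{Re}\,\omega>0$, with

$$|f_N|\le|\omega|^{1-\nu}/\mathrm{Re}\,\omega.$$

In closed subsectors, $|f_N|\le C_j|t|^{j+1}$ for $N\ge j$. By Watson's lemma, $f_N$ has an asymptotic power series starting at $t^{N+1}$.

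Now $g^{-1/\nu}\Delta_N=\varepsilon f_N(\varepsilon^{-\nu})$. By (16), this function is holomorphic and bounded in $D$, uniformly in $N$. The power series of $\Delta_N$ starts at $g^{N+1}$.

At $t=-s+i0$, only the range $v>2b's^{-1/(m-1)}$ of the real path contributes to the imaginary part, so

$$|\mathrm{Im}\,f_N(-s+i0)|\le s\exp\big(-2b's^{-1/(m-1)}\big). \tag{28}$$

The function $\Phi(Z)=Zf_N(se^{i\pi}/Z^\nu)$ is holomorphic in a fixed disk about $Z=1$, and bounded there by $C_js^{j+1}$. For small $s$, the value $E(-s+i0)$ is close to 1. Cauchy's estimate gives

$$|\Phi(E)-\Phi(\mathrm{Re}\,E)|\le C_js^{j+1}|\sigma|,$$

while (28) bounds $\mathrm{Im}\,\Phi(\mathrm{Re}\,E)$. This proves (ii) and completes (i).

For $y>0$ we have $\chi(y)=\exp(-2\,\mathrm{arsinh}\,y^{-1/2})\ge e^{-2/\sqrt y}$. For $g\ge g_0$, both $\varepsilon$ and $t=\varepsilon^{-\nu}$ lie in compact subsets of $(0,\infty)$. Restricting the integral in (27) to $v>V$ gives

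$$f_N\ge t\exp\big(-V-CNV^{-(m-1)/2}\big).$$

The choice $V=N^{2/\nu}$ proves (iii). ∎

Any procedure, linear or not, that uses only $E_0,\ldots,E_N$ and the properties (a), (b) returns the same answer for $E+\Delta_N$ and $E-\Delta_N$. For one of them its error is at least $\Delta_N$. The exponent $2/\nu$ in Theorem 1 is therefore sharp for this class.

For $m=2$, take $b'=1$ in (26). Both functions then share the tunneling amplitude (3) and any fixed number of its correction terms. Knowledge of these terms cannot raise the exponent above $2/3$.

**6)** For the quartic oscillator, one sequence of approximants now has the given expansion coefficients, the correct large-order behavior, a uniformly accurate left-hand cut, and a uniform error with the optimal exponent $2/3$. The leading tunneling amplitude serves to fix the tip of the cut. The gain in the exponent comes from the half-plane of Lemma 1.

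These results are asymptotic. We have not evaluated $c$ and $C$, and we make no claim about low orders or about fixing the parameters by minimal sensitivity. Except in (18), the parameters are specified only as sufficiently large or small. The lower bound concerns the class (a), (b), and does not restrict methods that use the Schrödinger equation itself. An application to critical exponents would require an analogue of Lemma 1 in field theory, which remains open.
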